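# Sparse PCA without side conditions: the minimax rate and its exact constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Ma and Wu found the minimax rate for estimating a row-sparse principal subspace, under restrictions on the sample size, the spikes and the rank. We remove these restrictions. The general rate differs from theirs: the search cost depends on the sparsity minus the rank, and a new term appears when the sample size is close to the rank. We also find the exact leading constant of the minimax risk. It has a phase transition when the rank equals $6.517\ldots$ times the logarithmic search cost. Above that point, not knowing the support costs nothing to first order.

## 1. Introduction

The rows of $X\in\mathbb R^{n\times p}$ are independent $N(0,\Sigma)$, where $\Sigma=I+V\Lambda V'$. The matrix $V\in\mathbb R^{p\times r}$ has orthonormal columns and at most $s$ nonzero rows. The matrix $\Lambda$ is diagonal with entries in $[\lambda,\kappa\lambda]$. We allow $\kappa=\infty$, meaning no upper bound on the spikes. With $P=VV'$, the minimax risk is
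$$R=\inf_{\hat P}\sup_{V,\Lambda}\mathbb E\|\hat P-P\|_F^2,$$
where $\hat P$ takes values in the rank-$r$ orthogonal projections. Throughout,
$$d=s-r,\qquad m=n-r,\qquad N=\frac{n\lambda^2}{1+\lambda}.$$

### Previous results

Cai, Ma and Wu [1, Theorem 1] proved
$$R\asymp\frac{rd+s\log(ep/s)}{N}\tag{1}$$
under five restrictions:

- $\kappa$ is bounded;
- $\lambda\gtrsim\sqrt{(\log n)/n}$;
- $n\gtrsim s\log(ep/s)\vee\log\lambda$;
- $d\gtrsim s\wedge\log(ep/s)$;
- the right side of (1) is bounded.

Without these restrictions, they proved the lower bound $R\gtrsim1\wedge N^{-1}\{rd+d\log(e(p-r)/d)\}$.

Vu and Lei [2] treat more general covariances. Their upper bounds scale with $s(r+\log p)$, depend on the largest eigenvalue, and need growth conditions. The spectral-norm rate in [3] assumes bounded $\kappa$ and $d\gtrsim s$. The general theory of Cai, Li and Ma [4] assumes bounded $\kappa$ and $n\gtrsim r\vee\log\lambda$, and its sparse application has bounded rank. Wahl [5] gives a lower bound with the right constant when the support is known.

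Exact constants are known for sparse normal means, with small groups [6, 7] or very large groups [8]. I know of no earlier exact constant for sparse PCA.

### New results

For $d\ge1$, put
$$L=\log\frac{ep}{d},\qquad \psi=\frac{d(r+L)}N,\qquad a=\frac{rd}\lambda,$$
$$\mathcal E=\begin{cases}|m|+\sqrt a,&m\le0,\\ a\log(1+a^{-1/2}),&m=1,\\ a/(m+\sqrt a),&m\ge2,\end{cases}\qquad\qquad \Phi=\min\{r,\ d,\ \psi+\mathcal E\}.$$

We also need the error of a pure selection problem. Take $r$ "signal" variables with law $(1+\lambda)\chi_n^2$ and $p-r$ "noise" variables with law $\chi_n^2$, all independent. Let $H(\lambda)$ be the expected number of noise variables among the $r$ largest.

**Theorem 1.** Let $n\ge2$, $1\le r\le s\le p$, $\lambda>0$ and $1\le\kappa\le\infty$. The following hold with absolute constants.

(a) If $s>r$, then $R\wedge d\asymp\Phi$.

(b) If $s>r$, then for every $\varepsilon\in(0,1)$,
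$$c\{\Phi+H(\lambda)\}\le R\le C\{\Phi/\varepsilon+H((1-\varepsilon)\lambda)\}.$$

(c) If $s=r$, then $2H(\lambda)\le R\le8H(\lambda)$.

For $s>r$, we have $R\asymp\Phi$ whenever $\Phi\le c_0d$, or $d\gtrsim r$, or $n\wedge N\ge CL$.

This goes beyond the earlier bounds in three ways.

1. If $n>2r$, then $\mathcal E\le2\psi$. So for $s\ge2r$ and $n>2r$,
$$R\asymp r\wedge\frac{s(r+\log(ep/s))}N,$$
with none of the other restrictions of (1).
2. Formula (1) can fail when $s$ is close to $r$. If $s=r+1$, $n>2r$ and $r\le\log p\ll N$, the risk has order $(\log p)/N$. This is smaller than (1) by a factor of order $r$.
3. The lower bound of [1] is not sharp when $n$ is close to $r$. For $n=r$ and large $\lambda$, the risk has order $\sqrt{rd/\lambda}$.

**Theorem 2.** Let $\mu>0$ solve
$$\mu-r\log(1+\mu/r)=2L.$$
Consider any sequence of parameters with $s>r$, $\psi\to0$, $r/n\to0$ and $r+L\to\infty$. Then, for arbitrary $\kappa\in[1,\infty]$,
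$$R=(2+o(1))\,\frac{d\,\max(r,\mu)}{N}.$$

For $r=o(L)$, this gives $R\sim4d\log(p/d)/N$. For
$$r\ge\frac{2L}{1-\log2}=(6.517\ldots)\,L,$$
it gives $R\sim2rd/N$, which is the risk with known support. Given $r/n\to0$, Theorem 1 shows that $\psi\to0$ is exactly the condition for $R\to0$.

**Scope.** We treat exact sparsity, as in Theorem 1 of [1], and not weak $\ell_q$ balls. In the range $R\gg d\ge1$, the two bounds in Theorem 1(b) evaluate $H$ at slightly different spike sizes. Like the rate-optimal estimator of [1], our estimators for $n\ge12r$ search over supports.

## 2. Notation and tools

The letters $c,C$ denote positive absolute constants, and $c_0$ is a sufficiently small one. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\sigma_i$ for the $i$th largest singular value (zero beyond the rank). The $j$th column of $X$ is $X_j$, and $I_A$ is the coordinate projection onto an index set $A$.

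For rank-$r$ projections, put
$$\delta^2(Q,P)=\tfrac12\|Q-P\|_F^2=r-\operatorname{tr}(QP)=\|(I-Q)V\|_F^2.$$
We abbreviate $\delta=\delta(\hat P,P)$. If $Q$ is supported on a set $S'$ of size $s$, then
$$\sum_{j\in S'}(1-Q_{jj})=d.\tag{2}$$
This identity is the reason that $d$ replaces $s$ in the rate.

Fix a set $S$ of size $s$ containing the support of $V$. Write
$$X=MV'+W,\qquad M=XV=G(I+\Lambda)^{1/2},\qquad W=X(I-P).$$
Here $G$ is an $n\times r$ standard Gaussian matrix independent of $W$, and $\sigma_i(M)\ge\sqrt{1+\lambda}\,\sigma_i(G)$. Let $\Pi$ project onto the column space of $M$.

For $F\subset S^c$, put $W_F=WI_{S\cup F}$, so that $W_F=W_F(I-P)$. For fixed $F$, this is a standard Gaussian $n\times(d+|F|)$ matrix, when written in an orthonormal basis of the range of $I_{S\cup F}-P$.

We use three known facts.

**(G1)** For a standard Gaussian $k\times l$ matrix with $k\ge l$, each of the events $\sigma_1>\sqrt k+\sqrt l+t$ and $\sigma_l<\sqrt k-\sqrt l-t$ has probability at most $e^{-t^2/2}$. So does the event that a 1-Lipschitz function of the matrix exceeds its mean, or its median, by more than $t$. See [13].

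**(G2)** If $m\ge0$, each diagonal entry of $(G'G)^{-1}$ has law $1/\chi^2_{m+1}$, and
$$\mathbb P(\sigma_r(G)\le t)\le\Big(\frac{e\sqrt n\,t}{m+1}\Big)^{m+1}.$$
For the inequality, see [14, proof of Lemma 4.1]. For $r=1$ it follows from the chi-square Chernoff bound.

**(G3)** For a standard Gaussian $n\times n$ matrix and each $1\le l\le n$, we have $\sigma_{n+1-l}\le Cl/\sqrt n$ with probability at least $0.9$. This is due to Szarek; see [15, Introduction and main theorem].

**Lemma 3.** There is an absolute $c_1>0$ with the following property. Suppose $n\ge12r$ and $r\le v\le c_1N$, and put
$$g=\big(\sqrt{1+\lambda}\,\sigma_r(G)-\sqrt n-\sqrt v\big)_+.$$
Then $\mathbb P(g^2\le xN)\le Cx^3$ for all $x\ge v/(rN)$.

*Proof.* We may assume $x\le c_1$. Let $\lambda_0=1000$.

Suppose $\lambda\le\lambda_0$. Since $\sqrt n(\sqrt{1+\lambda}-1)\ge\sqrt N/2$, for small $c_1$ the event implies $\sigma_r(G)\le\sqrt n-\sqrt r-c\sqrt N$. By (G1), its probability is at most $e^{-cN}\le CN^{-3}\le Cx^3$.

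Suppose $\lambda>\lambda_0$, and let $z=x+(n+v)/N$. For small $c_1$ we have $z\le1/200$. Also $z\le3nx$. Since $N\le n\lambda$, the event implies $\sigma_r(G)^2\le3nz$. By (G2), its probability is at most
$$(100z)^{n/4}\le(300nx)^3\,2^{3-n/4}\le Cx^3.\qquad\square$$

**Lemma 4.** Put $x=d/\lambda$ and $T=\sum_{i\le r}\min(1,x/\sigma_i(G)^2)$. Then $\mathbb ET\le C\mathcal E$. If $m\in\{0,1\}$ and $a\le1$, then also $\mathbb E\min(1,x/\sigma_r(G)^2)\ge c\mathcal E$.

*Proof.* Deleting $k$ columns cannot increase singular values. So (G2) gives, when $m+k\ge2$,
$$\mathbb E\sum_{i\le r-k}\frac{x}{\sigma_i(G)^2}\le\frac a{m+k-1}.\tag{3}$$
Hence $\mathbb ET\le k+a/(m+k-1)$. Take $k=0$ if $m\ge2\vee\sqrt a$, and $k=(-m)_++\lceil\sqrt a\rceil+1$ otherwise. This proves the upper bound unless $m\in\{0,1\}$ and $a\le1$.

In that remaining case,
$$\mathcal E\asymp\int_0^1\min\{1,(a/y)^{(m+1)/2}\}\,dy\asymp\mathbb E\min(1,a/\chi^2_{m+1}).$$
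Integrating the tail bound in (G2) gives $\mathbb E\min(1,x/\sigma_r(G)^2)\le C\mathcal E$. Together with (3) for $k=2$, this bounds $\mathbb ET$.

For the lower bound, write $x\operatorname{tr}(G'G)^{-1}$ as the average of the $r$ variables $a\,[(G'G)^{-1}]_{ii}$. Concavity, and (3) with $k=2$, give
$$c\mathcal E\le\mathbb E\min\{1,x\operatorname{tr}(G'G)^{-1}\}\le2\,\mathbb E\min(1,x/\sigma_r(G)^2)+a.$$
Since $a/\mathcal E\to0$ as $a\to0$, the claim follows for $a$ below an absolute constant. Monotonicity in $x$ extends it to $a\le1$. $\square$

## 3. Upper bounds

### 3.1 The case $n\ge12r$

We use the constrained estimator of Vu and Lei [2]. It maximizes $\|XQ\|_F$ over rank-$r$ projections $Q$ with at most $s$ nonzero rows.

**Proposition 5.** If $d\ge1$, $n\ge12r$ and $\psi\le c_0(r\wedge d)$, this estimator satisfies $\mathbb E\delta^4\le C\psi^2$.

*Proof.* Let $S'$ have size $s$ and contain the support of $\hat P$. Put $F=S'\setminus S$ and $f=|F|$. Since $I_F\preceq I-P$, identity (2) gives
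$$f=\sum_{j\in F}(1-\hat P_{jj})+\operatorname{tr}(I_F\hat P)\le d+\delta^2.\tag{4}$$

Put $A=\|MV'(I-\hat P)\|_F$ and $\xi_F=\|\Pi W_F\|_F$. Expand $\|X\hat P\|_F^2\ge\|XP\|_F^2$ and use $WV=0$:
$$A^2\le-2\langle MV'(I-\hat P),W\rangle+\|W\hat P\|_F^2\le2A\xi_F+\|W\hat P\|_F^2.$$
Thus $A\le2\xi_F+\|W\hat P\|_F$.

Let $\zeta_f=\sqrt n+\sqrt{d+f}+2$. Let $\eta_F$ be the Frobenius distance from $W_F$ to the operator-norm ball of radius $\zeta_f$. Since $W\hat P=W_F(I-P)\hat P$, we have $\|W\hat P\|_F\le\zeta_f\delta+\eta_F$. As $A\ge\sigma_r(M)\delta$,
$$(\sigma_r(M)-\zeta_f)\,\delta\le2\xi_F+\eta_F.\tag{5}$$

Condition on $M$. For each fixed $F$, both $\xi_F$ and $\eta_F$ are 1-Lipschitz in $W_F$. The first has mean at most $\sqrt{r(d+f)}$. The second has median zero, by (G1). There are at most $(ep/f)^f\le e^{(d+f)L}$ sets of size $f$.

Apply (G1) with deviation $2\sqrt{(d+f)L}+u$ and take a union bound over all $F$. This gives a random variable $U\ge0$, with $\mathbb E[U^4\mid M]\le C$, such that
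$$\xi_F+\eta_F\le C\sqrt{(d+|F|)(r+L)}+U\qquad\text{for every }F\subset S^c.$$

Insert this in (5). Use (4) on the right and $f\le s$ in $\zeta_f$. We obtain
$$g\,\delta\le C\big(\sqrt{d(r+L)}+U\big),$$
where $g$ is as in Lemma 3 with $v=C(s+L)$. The hypothesis gives $d\le c_0N$ and $r+L\le c_0N$, so that lemma applies.

With $w=C'd(r+L)\ge v$, it follows that $\delta^2\le(1+U^2)\min(r,w/g^2)$. Therefore
$$\mathbb E\delta^4\le C\int_0^ry\,\mathbb P(g^2\le w/y)\,dy\le C\int_0^\infty y\min\Big\{1,\Big(\frac w{yN}\Big)^3\Big\}dy\le C\psi^2.\qquad\square$$

### 3.2 The case $n<12r$

Here we use diagonal thresholding [10]. Choose $t=C(n+L)$ so that $\mathbb E[\chi_n^2;\chi_n^2>t]\le e^{-L}$. Form $\tilde X$ by setting to zero every column with $|X_j|^2\le t$. Let $\hat P$ project onto $r$ leading right singular vectors of $\tilde X$.

**Proposition 6.** If $d\ge1$, $2\le n<12r$ and $\psi+\mathcal E\le c_0(r\wedge d)$, then $\mathbb E\delta^2\le C(\psi+\mathcal E)$.

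*Proof.* Let $F\subset S^c$ be the retained noise columns, and $D\subset S$ the deleted columns in $S$. Put
$$J=I-I_D,\qquad K=I-\hat P,\qquad b=\|I_DV\|_F^2,\qquad\tau=\|(I-\Pi)W_F\|^2.$$
Then $\tilde X=(MV'+W_F)J$. The matrix $W_F$ is independent of $M$, and $\mathbb E\|XI_F\|_F^2\le pe^{-L}\le d$.

*A deterministic bound.* Since $\Pi\tilde X$ has rank at most $r$, the Eckart–Young theorem gives $\|\tilde XK\|_F\le\|(I-\Pi)\tilde X\|_F$. Square this and subtract $\|(I-\Pi)\tilde XK\|_F^2$. This yields
$$\|\Pi\tilde XK\|_F\le\|(I-\Pi)W_F(I-P)J\hat P\|_F\le\sqrt\tau\,(\delta+\sqrt b).\tag{6}$$
The last step uses $(I-P)J=(I-P)J(I-P)-(I-P)I_DP$.

Write the singular value decomposition as $M=\sum\sigma_iu_iv_i'$, and put
$$\omega=d+4\tau,\qquad M^\sharp=\sum_{\sigma_i^2>\omega}\sigma_i^{-1}v_iu_i',\qquad k=\#\{i\le r:\sigma_i^2\le\omega\}.$$
The matrix $M^\sharp M$ is a projection of rank $r-k$. By (6), $\|M^\sharp\tilde XK\|_F\le(\delta+\sqrt b)/2$. Hence
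$$\delta=\|V'K\|_F\le\sqrt b+\sqrt k+\|M^\sharp MV'JK\|_F\le\sqrt b+\sqrt k+\|M^\sharp W_F\|_F+\tfrac12(\delta+\sqrt b).$$
So $\delta^2\le C(\|M^\sharp W_F\|_F^2+k+b)$. We bound these three terms in turn.

*The first term.* Given $M$, the mean of $|W_F'u_i|^2$ is at most $2d$. Since $\omega\ge d$, we get $\mathbb E\|M^\sharp W_F\|_F^2\le2\mathbb ET\le C\mathcal E$.

*The second term.* We have $\tau\le\|(I-\Pi)WI_S\|^2+\|XI_F\|_F^2$. Given $M$, the first matrix on the right is a standard Gaussian $m_+\times d$ matrix in suitable bases. By (G1),
$$\omega\le8m_++\omega',\qquad\text{where }\ \omega'\ge d\ \text{ and }\ \mathbb E[\omega'\mid M]\le Cd.$$
For $y\ge d$, we have $\#\{i\le r:\sigma_i^2\le y\}\le yT/d$. If $m\le4d$, this gives $\mathbb Ek\le C\mathcal E$.

Suppose $m>4d$. The hypothesis $\mathcal E\le c_0d$ forces $\sqrt a\le m$. Hence $\mathcal E\ge a/(2m)$ and $r/(\lambda m)\le2c_0$. Since $\omega\le\max(2\omega',16m)$,
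$$k\le\frac{2\omega'T}d+\frac{16m}\lambda\operatorname{tr}(G'G)^{-1}\,\mathbf 1\{\sigma_r(G)^2\le16m/\lambda\}.$$
By (G2), the trace has $L^2$ norm at most $r/(m-3)$. Also by (G2), the event has probability at most $(Cr/(\lambda m))^{(m+1)/2}\le4^{-m}$. Cauchy–Schwarz now gives
$$\mathbb Ek\le C\mathcal E+C(r/\lambda)2^{-m}\le C\mathcal E.$$

*The third term.* Put $z=e^2t/(n\lambda)$, so that $z\le C(r+L)/N\le1/8$. The variable $|X_j|^2$ has law $\Sigma_{jj}\chi_n^2$, and $\Sigma_{jj}\ge\lambda P_{jj}$. By (G2) with one column,
$$\mathbb P(j\in D)\le\min(1,z/P_{jj})^{n/2}.$$
By (2), at most $2d$ indices in $S$ have $P_{jj}<1/2$. Each contributes at most $z$ to $\mathbb Eb=\sum_{j\in S}P_{jj}\mathbb P(j\in D)$, because $n\ge2$.

There are at most $2r$ other indices, and each contributes at most $(2z)^{n/2}\le8z2^{-n}$. The hypothesis $\mathcal E\le c_0r$ gives $n\ge r/2$, so $r2^{-n}\le C$. Thus $\mathbb Eb\le Cdz\le C\psi$. $\square$

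## 4. The term $H$

All lower bounds in this paper take $\Lambda=\lambda I$. The likelihood of $P$ is then proportional to
$$\exp\big(\tfrac\theta2\langle X'X,P\rangle\big),\qquad\theta=\lambda/(1+\lambda).\tag{7}$$

**Proposition 7.** For $\varepsilon\in(0,1)$,
$$2H(\lambda)\le R\le4d/\varepsilon+8H((1-\varepsilon)\lambda).$$
If $d=0$, then $R\le8H(\lambda)$.

*Proof.* Let $\hat A$ index the $r$ columns of largest norm. For the role of this selector in variable selection, see [11].

For the lower bound, put the uniform prior on coordinate projections of rank $r$. By (7), the posterior mean of $P$ is diagonal, with entries ordered as the column norms. So $I_{\hat A}$ is Bayes among rank-$r$ projections, and its risk is $2H(\lambda)$.

For the upper bound, use $\hat P=I_{\hat A}$. By (2), $\delta^2\le d+f$, where $f=|\hat A\setminus S|$. Add $d$ independent $\chi_n^2$ variables to the squared norms of the columns outside $S$. Order the resulting $p-r$ values as $\eta_1\ge\eta_2\ge\cdots$, with $\eta_k=0$ for $k>p-r$.

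Fix $A\subset S$ of size $r$. We have $|A\setminus\hat A|\ge f$. If $f\ge k$, every $j\in A\setminus\hat A$ has $|X_j|^2\le\eta_k$. So, for every $k\ge1$,
$$f\le k-1+\#\{j\in A:|X_j|^2\le\eta_k\}.$$
By (2), all but at most $d/\varepsilon$ indices in $A$ have $P_{jj}\ge1-\varepsilon$. Therefore
$$\mathbb E[f\mid\eta]\le d/\varepsilon+\min_k(k-1+\phi_k),\qquad\phi_k=r\,\mathbb P\big((1+(1-\varepsilon)\lambda)\chi_n^2\le\eta_k\mid\eta\big).$$

Now use the same $\eta$ as the noise in the experiment defining $H((1-\varepsilon)\lambda)$. For every $k$, its error count $f_*$ is at least $\min(k,B_k)$. Here $B_k$ counts the signals below $\eta_k$, and given $\eta$ it is binomial with mean $\phi_k$. From $\min(k,B_k)\ge k\{1-(1-1/k)^{B_k}\}$, we get
$$\mathbb E[f_*\mid\eta]\ge k(1-e^{-\phi_k/k})\ge\tfrac12\min(k,\phi_k).$$

Take the least $k\ge1$ with $\phi_k\le k$. Apply the last bound at $k$ and, if $k>1$, at $k-1$. This gives $k-1+\phi_k\le4\mathbb E[f_*\mid\eta]$, which proves the upper bound.

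When $d=0$, we have $P_{jj}=1$ on $S$, and the same argument works with $\varepsilon=0$. $\square$

We also record the bound
$$H(\lambda)\le p\,\big(1+N/(4n)\big)^{-n/4}.\tag{8}$$
To see it, let $t$ be the point where the signal and noise densities $f_1,f_0$ cross. The error count is at most the number of signals below $t$ plus the number of noise variables above $t$. Its mean is at most $p\int\min(f_0,f_1)\le p\int\sqrt{f_0f_1}$, which equals the right side of (8).

## 5. Lower bounds and proof of Theorem 1

Assume $d\ge1$ in Sections 5.1–5.3.

### 5.1 Known support

Restrict $V$ to the first $s$ coordinates. For this model, the theorem of Wahl [5, §4.1] states the following. Let $(x_{ij})$ be an $r\times d$ array with entries in $[0,2/N]$, whose row and column sums are at most $u$. Then every matrix-valued estimator has Bayes risk at least $(1+2u)^{-1}\sum x_{ij}$ under the uniform prior. Taking $x_{ij}=2/N$ gives
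$$R\ge\frac{2rd}{N+4(r\vee d)}\ge c\min(r,d,rd/N).\tag{9}$$

### 5.2 Sample size close to the rank

**Proposition 8.** $R\ge c\min(r,d,\mathcal E)$.

*Proof.* If $n>2r$, then $\mathcal E\le2rd/N$, and (9) suffices. If $n\le2r$ and $\lambda<1$, then $N\le2r$, and (9) again suffices. So assume $n\le2r$ and $\lambda\ge1$.

Let $P$ be uniform among rank-$r$ projections of $\mathbb R^s$. The other columns of $X$ carry no information, and we discard them. Given $X$, work in an eigenbasis of $X'X$, with eigenvalues $l_1\ge\dots\ge l_s$.

The posterior density is proportional to $\exp(\frac\theta2\sum l_iP_{ii})$. By sign symmetry, $\mathbb E[P\mid X]$ is diagonal. Call its entries $\pi_i$.

Rotation in the $(i,j)$ plane has derivatives $\dot P_{ii}=2P_{ij}=-\dot P_{jj}$ and $\dot P_{ij}=P_{jj}-P_{ii}$. Differentiate the integral of $P_{ij}\exp(\frac\theta2\sum l_kP_{kk})$ along this rotation. Invariance of the prior gives
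$$\pi_i-\pi_j=\theta(l_i-l_j)\,\mathbb E[P_{ij}^2\mid X].\tag{10}$$
In particular, $\pi_i$ is nonincreasing in $i$. So the least posterior mean of $\delta^2$ is
$$\Delta=\sum_{i\le r}(1-\pi_i)=\sum_{j>r}\pi_j.$$

Fix $i\le r$, sum (10) over $j>r$, and use $\sum_{j\ne i}P_{ij}^2\le1-P_{ii}$. This gives $d\pi_i-\Delta\le l_i(1-\pi_i)$, that is, $1-\pi_i\ge(d-\Delta)/(d+l_i)$. Summing over $i\le r$ gives $\Delta\ge d\hat T/(d+\hat T)$, where $\hat T=\sum_{i\le r}d/(d+l_i)$. Hence
$$R\ge2\,\mathbb E\Delta\ge\mathbb E\min(d,\hat T).\tag{11}$$

Suppose $m\ge0$ and $1\le k\le r$. Projecting away the $r-k$ leading left singular vectors of $G$ gives
$$l_{r+1-k}\le2\lambda\,\sigma_{r+1-k}(G)^2+\|Z_k\|^2,\tag{12}$$
where $Z_k$ is a standard Gaussian $(m+k)\times d$ matrix independent of $G$.

If $m\in\{0,1\}$ and $a\le1$, take $k=1$. Since $\mathbb E\|Z_1\|^2\le2d$, Jensen's inequality and Lemma 4 give
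$$R\ge\mathbb E\frac d{3d+2\lambda\sigma_r(G)^2}\ge c\mathcal E.$$

In the other cases with $m\ge0$, we have $m+\sqrt a\ge1$ and $\mathcal E\asymp a/(m+\sqrt a)$. Take $k=r\wedge\lceil m+\sqrt a\rceil$, so that $k\ge m$. Complete $G$ to a square Gaussian matrix and apply (G3) with $l=m+k$. Together with (G1) and (12), this gives
$$l_{r+1-k}\le C(\lambda k^2/r+k+d)$$
with probability at least $1/2$. On that event, $\hat T\ge c\min(k,d,a/k)\ge c\min(r,d,\mathcal E)$. Now apply (11).

Finally, if $m<0$, then $\hat T\ge|m|$. Also $R$ is nonincreasing in $n$, so the case $n=r$ gives $R\ge c\min(r,d,\sqrt a)$. These two bounds finish the proof. $\square$

### 5.3 Hidden rows

We adapt the independent-blocks prior for sparse means [12]. The same construction will give the sharp constant.

Let $q=\lfloor(p-r)/d\rfloor$. Choose $d$ disjoint blocks of size $q$ among the last $p-r$ coordinates. Independently for each block $i$, choose a uniform index $J_i$ in the block and an independent vector $b_i\in\mathbb R^r$. Let $B\in\mathbb R^{(p-r)\times r}$ have row $b_i'$ at $J_i$ and zeros elsewhere. Let $P$ project onto the column space of $\binom IB$. It has at most $s$ nonzero rows.

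The lower-left block of $P$ is $B(I+B'B)^{-1}$. Let $A_i$ consist of its rows in block $i$, and define $\hat A_i$ from $\hat P$ in the same way. Then
$$\|\hat P-P\|_F^2\ge2\sum_i\|\hat A_i-A_i\|_F^2.$$

Fix $i$, reveal all the other blocks, and drop the index $i$. Let $\pi_j$ now be the posterior probability that $J=j$. Only row $J$ of $A$ is nonzero. So if $\alpha_1\le\|A\|_F^2\le\alpha_2$, the posterior mean of $A$ has squared norm at most $\alpha_2\sum_j\pi_j^2$. Since $\mathbb E\sum_j\pi_j^2=\mathbb E\pi_J$,
$$\mathbb E\|\hat A-A\|_F^2\ge\alpha_1-\alpha_2\,\mathbb E\pi_J.\tag{13}$$

Let $B_0$ be $B$ with this block set to zero, and put
$$Q=(I+B_0'B_0)^{-1/2},\quad V_0=\binom I{B_0}Q,\quad P_0=V_0V_0',\quad Y=XV_0,\quad\beta=Qb.$$
The range of $P$ is spanned by the columns of $V_0+e_J\beta'$. Therefore
$$P=P_0+e_Je_J'-ww',\qquad w=\frac{e_J-V_0\beta}{\sqrt{1+|\beta|^2}}.$$
By (7), the log likelihood ratio of $P$ to $P_0$ is
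$$\frac{\theta X_J'Y\beta-\frac\theta2\beta'(Y'Y-|X_J|^2I)\beta}{1+|\beta|^2}.\tag{14}$$
The Kullback–Leibler divergence is $\frac N2\delta^2(P,P_0)\le N|b|^2/2$.

Suppose $q\ge16$. Let the $b_i$ cycle through the coordinate vectors of $\mathbb R^r$, scaled to squared length
$$\alpha=\min\{\lceil d/r\rceil^{-1},\ (\log q)/(2N)\}.$$
Then $B'B$ is deterministic, with norm at most one. So $\|A\|_F^2$ is deterministic and at least $\alpha/4$. Fano's inequality gives
$$\mathbb E\pi_J\le\mathbb E\max_j\pi_j\le\frac{N\alpha/2+\log2}{\log q}\le\frac12.$$
By (13),
$$R\ge d\alpha/4\ge c\min\{r,d,(d\log q)/N\}.\tag{15}$$
For $q<16$, the final bound in (15) follows from (9).

### 5.4 Proof of Theorem 1

Part (c) is Proposition 7. Let $d\ge1$.

Since $L\le\log q+r+2$, the bounds (9), (15) and Proposition 8 give $R\ge c\Phi$. With Proposition 7, this proves the lower bounds in (a) and (b).

If $\psi+\mathcal E\le c_0(r\wedge d)$, Propositions 5 and 6 give $R\le C\Phi$. Otherwise $\Phi\ge c_0(r\wedge d)$. The trivial bound $R\le2r$ then proves (a), and it proves (b) when $r\le d$. When $d<r$, part (b) follows from Proposition 7.

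The same two cases show that $R\asymp\Phi$ if $\Phi\le c_0d$ or $d\gtrsim r$. If $n\wedge N\ge CL$, then (8) gives $H(\lambda/2)\le pe^{-L}\le d$. So $R\le Cd$, and (a) gives $R\asymp\Phi$. $\square$

## 6. The exact constant: upper bound

Put $\varphi(u)=u-r\log(1+u/r)$ and $\rho=\max(r,\mu)$. The function $\varphi$ is convex on $[0,\infty)$, with $\varphi(0)=0$ and $\varphi(u)\le u$. Hence $\mu\ge2L$. If $\mu\ge r$, then $\mu\le2L/(1-\log2)\le7L$. Thus $\rho\asymp r+L$.

The assumptions of Theorem 2 imply
$$\frac{(1+\lambda)^2}{\lambda^2}\,\frac rn\le\frac{2r}n+\frac{2r}N\to0.\tag{16}$$

Fix $\varepsilon\in(0,1/20)$. We need a block-thresholding lemma. As in [9], the threshold comes from the chi-square rate function.

**Lemma 9.** Let $y=x+b+z\in\mathbb R^r$, with $x,b$ fixed and $z\sim N(0,\omega\Xi)$. Suppose $\|\Xi\|\le1$ and $1\le\omega\le1+2\varepsilon$. Put
$$t^2=\operatorname{tr}\Xi+(1+20\varepsilon)\rho,\qquad\hat x=y\,\mathbf 1\{|y|>t\}.$$
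If $\rho$ exceeds a constant depending only on $\varepsilon$, then
$$\mathbb E|\hat x-x|^2\le C_\varepsilon|b|^2+\begin{cases}(1+C\varepsilon)\rho&\text{for all }x,\\ \varepsilon\rho e^{-L}&\text{for }x=0.\end{cases}$$

*Proof.* Write $|z|^2=\omega\operatorname{tr}\Xi+\xi$, so that $\mathbb E|\xi|\le2\sqrt r$. Let $\zeta$ be the component of $z$ along $x+b$, so that $\mathbb E\zeta^2\le2$. Both $|z|^2$ and $t^2-|z|^2$ are at most $(1+20\varepsilon)\rho+|\xi|$.

If $|y|>t$, the error is $b+z$. If $|y|\le t$, then $|x+b|^2\le2|x+b||\zeta|+t^2-|z|^2$. In both cases,
$$|\hat x-x|\le\sqrt{(1+20\varepsilon)\rho}+\sqrt{|\xi|}+2|\zeta|+|b|.$$
The two middle terms have $L^2$ norm $O(\rho^{1/4})$. This proves the first bound.

Now let $x=0$. If $|b|\ge\varepsilon|z|$, then $|\hat x|\le(1+1/\varepsilon)|b|$. Otherwise $|y|\le(1+\varepsilon)|z|$. Since $t^2\le3\rho$, retaining $y$ then forces
$$\chi:=|z|^2/\omega>(1-4\varepsilon)t^2\ge\operatorname{tr}\Xi+(1+8\varepsilon)\rho.$$

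At arguments in $(0,1/2)$, the moment generating function of $\chi-\operatorname{tr}\Xi$ increases with each eigenvalue of $\Xi$. So the Chernoff bound for $\chi_r^2-r$ applies to it. For $u\ge\rho$, we have $\varphi'(u)\ge1/2$, and hence
$$\mathbb P(\chi-\operatorname{tr}\Xi>u)\le e^{-\varphi(u)/2}\le e^{-L-(u-\rho)/4}.$$
Integrating bounds the remaining contribution by $C\rho e^{-L-2\varepsilon\rho}$. This proves the second bound. $\square$

### The estimator

We reduce PCA to regression, an idea of [1, §3]. Our reduction loses an arbitrarily small fraction of the information, and it uses a different threshold for each row.

Apply Proposition 5 to the first $\lceil\varepsilon n\rceil$ observations. This gives $\hat P_0=\hat V\hat V'$, whose error $\delta_0=\delta(\hat P_0,P)$ satisfies $\mathbb E\delta_0^4\le C_\varepsilon\psi^2$.

For the rest of this section, $X$ denotes the remaining $n_1$ observations. Put
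$$K=I-\hat P_0,\qquad Y=X\hat V,\qquad\gamma=\sigma_r(Y)-\sqrt{n_1},\qquad\mathcal G=\{\gamma\ge1\}.$$
On $\mathcal G$, define
$$\tilde\Theta=\hat V+KX'Y(Y'Y-n_1I)^{-1},\qquad\Xi=Y'Y(Y'Y-n_1I)^{-2},\qquad\nu=\|\Xi\|.$$

Form $\hat\Theta$ by setting row $j$ of $\tilde\Theta$ to zero unless its squared norm exceeds
$$K_{jj}\{\operatorname{tr}\Xi+(1+20\varepsilon)\nu\rho\}.$$
Let $\hat P_1$ be a rank-$r$ projection whose range contains the columns of $\hat\Theta$. Output $\hat P_1$ if $\mathcal G$ holds and $\delta(\hat P_1,\hat P_0)\le1$. Otherwise output $\hat P_0$. The estimator does not use $\lambda$ or $\Lambda$.

### Its risk

We always have $\delta\le\delta_0+1$. So the event $\delta_0^2>\varepsilon$ contributes at most $C_\varepsilon\mathbb E\delta_0^4=o(\psi)$ to $\mathbb E\delta^2$. Condition from now on on a pilot with $\delta_0^2\le\varepsilon$. All bounds below are uniform over such pilots.

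**Step 1: the noise level.** Put $\Gamma=\hat V'\Sigma\hat V$ and $\lambda'=(1-\varepsilon)\lambda$. Then $\Gamma\succeq(1+\lambda')I$. Write $Y=G\Gamma^{1/2}$, with $G$ standard Gaussian of size $n_1\times r$. The quantity $N'=n_1\lambda'^2/(1+\lambda')$ is eventually at least $(1-4\varepsilon)N$.

Apply Lemma 3 with $n_1$, $\lambda'$ and $v=r$, and integrate the tail. This gives
$$\mathbb P(\mathcal G^c)\le CN^{-3}=o(\psi),\qquad\mathbb E[\gamma^{-4};\mathcal G]\le CN^{-2}.\tag{17}$$

On $\mathcal G$, we have $\nu=\sigma^2/(\sigma^2-n_1)^2\le\gamma^{-2}$, where $\sigma=\sigma_r(Y)$. This expression decreases in $\sigma$, and
$$\sigma^2\ge n_1(1+\lambda')\big(1-O_{\mathbb P}(\sqrt{r/n})\big).$$
So (16) gives $N'\nu\le1+o_{\mathbb P}(1)$. By (17), $N'\nu\mathbf 1_{\mathcal G}$ is bounded in $L^2$. Hence, eventually,
$$\mathbb E[\nu;\mathcal G]\le(1+C\varepsilon)/N.\tag{18}$$

**Step 2: the regression.** Let $\Theta=V(\hat V'V)^{-1}$. Its rows vanish outside $S$, and
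$$\Theta=\hat V+K\Theta,\qquad K\Sigma\hat V=K\Theta(\Gamma-I),\qquad\|K\Theta\|_F^2\le2\delta_0^2.$$

Given $Y$, the matrix $XK$ has mean $Y\Gamma^{-1}\hat V'\Sigma K$. Its rows are independent Gaussians with covariance
$$\Omega=\hat V_\perp(\hat V_\perp'\Sigma^{-1}\hat V_\perp)^{-1}\hat V_\perp',$$
where $\hat V_\perp$ is an orthonormal basis of the range of $K$. Since $I-P\preceq\Sigma^{-1}\preceq I$, we have $K\preceq\Omega\preceq(1+2\varepsilon)K$. This holds however large the spikes are.

With $\hat\Gamma=Y'Y/n_1$, it follows that on $\mathcal G$,
$$\tilde\Theta=\Theta+K\Theta D+Z,\qquad D=(\hat\Gamma^{-1}-\Gamma^{-1})(I-\hat\Gamma^{-1})^{-1}.$$
Given $Y$, row $j$ of $Z$ has law $N(0,\Omega_{jj}\Xi)$.

**Step 3: the bias.** On $\mathcal G$,
$$\|D\|\le\frac{\|G'G-n_1I\|}{\sigma_r(G)^2}\Big(1+\frac{\sqrt{n_1}}\gamma\Big).$$
By (G1), (G2) and Cauchy–Schwarz, the first factor has $L^4$ norm $O(\sqrt{r/n})$. With (17), this gives
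$$\mathbb E[\|D\|^2;\mathcal G]\le C(r/n+r/N)=o(1).\tag{19}$$

**Step 4: summing over rows.** Apply Lemma 9 to row $j$, divided by $\sqrt{K_{jj}\nu}$. Rows with $K_{jj}=0$ have no error. Since $P\preceq I_S$,
$$\sum_{j\in S}K_{jj}\le s-\operatorname{tr}(P\hat P_0)=d+\delta_0^2\le(1+\varepsilon)d.$$
Also $\sum_{j\notin S}K_{jj}e^{-L}\le pe^{-L}\le d$. Therefore, on $\mathcal G$,
$$\mathbb E\big[\|\hat\Theta-\Theta\|_F^2\mid Y\big]\le(1+C\varepsilon)\,d\rho\nu+C_\varepsilon\delta_0^2\|D\|^2.\tag{20}$$

Moreover,
$$\delta(\hat P_1,P)=\|(I-\hat P_1)(\Theta-\hat\Theta)\hat V'V\|_F\le\|\hat\Theta-\Theta\|_F.$$
If $\delta(\hat P_1,\hat P_0)>1$, then $\delta(\hat P_1,P)\ge1-\delta_0\ge\delta_0$. So reverting to the pilot in that case does not increase the loss.

Combine (17)–(20) and average over the pilot. This gives
$$\mathbb E\delta^2\le(1+C\varepsilon)\,d\rho/N+o(\psi).$$
Since $\psi\asymp d\rho/N$ and $\varepsilon$ is arbitrary, $R\le(2+o(1))\,d\rho/N$. $\square$

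## 7. The exact constant: lower bound

By (9), $R\ge(2-o(1))rd/N$. It remains to treat subsequences with $\mu\ge r$. On these, $r\le\mu\le7L$ and $L\to\infty$. Hence $r=o(p)$ and $\log q\sim L$.

Fix $\varepsilon\in(0,1)$, and put $\mu_1=(1-\varepsilon)\mu$ and $u=\mu_1/r$. In the construction of Section 5.3, take $b_i=g_i/\sqrt N$, where $g_i$ has law $N(0,uI)$ conditioned on
$$\mu_1\le|g_i|^2\le(1+\varepsilon/7)\mu_1.$$
The conditioning event has probability at least some $c_\varepsilon>0$, uniformly in $r$. Indeed, its probability is positive for each $r$ and tends to $1/2$.

We have $|g_i|^2\le\mu$ and $\|B\|_F^2\le d\mu/N\to0$. So $\|Q-I\|=o(1)$, and (13) holds with $\alpha_1=(1-o(1))\mu_1/N$ and $\alpha_2=\mu/N$. It suffices to show that $\pi_J\to0$ in probability, uniformly over the revealed blocks.

Let $\ell_j$ be the likelihood ratio of $\{J=j\}$ against $P_0$, averaged over $b$. Put $\bar\ell=q^{-1}\sum_j\ell_j$, so that $\pi_J=\ell_J/(q\bar\ell)$. The data have density $\bar\ell$ relative to their law under $P_0$. Hence
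$$\mathbb P(\bar\ell\le t)\le t\qquad\text{for all }t>0.\tag{21}$$
It remains to bound $\ell_J$ from above.

Condition on the true $J$ and $g$, and let $\beta=Qg/\sqrt N$. The rows of $(Y,X_J)$ are independent centered Gaussians with covariance
$$(1+\lambda)I-\frac{\lambda}{1+|\beta|^2}\binom{-\beta}{1}\binom{-\beta}{1}'.$$
By (G1) and (16), their sample covariance has operator-norm error $o_{\mathbb P}(\lambda)$. Since $|\beta|\to0$ and $N=n\lambda\theta$,
$$\Big\|\frac\theta N\big(Y'Y-|X_J|^2I\big)-I\Big\|=o_{\mathbb P}(1).\tag{22}$$

Put $z=\theta Y'X_J/\sqrt N$. Let $v\le1+\lambda\mu/N$ be the variance of an entry of $X_J$. Since $r\lambda/N\le r/n+r/N\to0$, we have
$$rv\le r+o(L),\qquad\sqrt r\,v=o(L).$$

Regressing $Y$ on $X_J$ gives
$$z=\chi\,\frac{Qg}{1+|\beta|^2}+\sqrt{\chi v}\,\zeta,\qquad\chi=\frac{|X_J|^2}{nv}=1+o_{\mathbb P}(1).$$
Given $X_J$, the vector $\zeta$ is centered Gaussian with covariance at most $I$. So $|\zeta|^2\le r+O_{\mathbb P}(\sqrt r)$, and the cross term in $|z|^2$ is $O_{\mathbb P}(\sqrt{\mu v})=o_{\mathbb P}(L)$. Thus
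$$|z|^2\le|g|^2+r+o_{\mathbb P}(L)\le r(1+u)+\varepsilon L+o_{\mathbb P}(L).\tag{23}$$

Now evaluate (14) at a candidate $b=\tilde g/\sqrt N$. By (22) and (23), it equals
$$z'\tilde g-|\tilde g|^2/2+o_{\mathbb P}(L),$$
uniformly over $|\tilde g|^2\le\mu$. The prior density is at most $c_\varepsilon^{-1}$ times the $N(0,uI)$ density. A Gaussian integral therefore gives
$$\log\ell_J\le\frac{u|z|^2}{2(1+u)}-\frac r2\log(1+u)+o_{\mathbb P}(L)\le\frac{\varphi(\mu_1)}2+\frac{\varepsilon L}2+o_{\mathbb P}(L).$$

By convexity, $\varphi(\mu_1)\le(1-\varepsilon)\varphi(\mu)=2(1-\varepsilon)L$. So $\log\ell_J\le(1-\varepsilon/2)L+o_{\mathbb P}(L)$. With (21) and $\log q\sim L$, this proves $\pi_J\to0$ in probability.

Summing (13) over the $d$ blocks gives $R\ge(2-o(1))(1-\varepsilon)\,d\mu/N$. Letting $\varepsilon\downarrow0$ completes the proof of Theorem 2. $\square$
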